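\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Var}{\mathrm{Var}}
\newcommand{\FVar}{\mathrm{FVar}}
\newcommand{\type}{\mathrm{type}}
\newcommand{\lab}{\mathit{lab}}
\newcommand{\att}{\mathit{att}}
\newcommand{\ext}{\mathit{ext}}
\newcommand{\sub}{\mathit{sub}}
\newcommand{\fm}{\mathit{fm}}
\newcommand{\SG}{\mathrm{sg}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\diag}{\mathcal{D}}
\newcommand{\ILL}{\mathrm{ILL}1}
\newcommand{\MILL}{\mathrm{MILL}1}
\newcommand{\limpl}{\multimap}
\newcommand{\bang}{{!}}
\newcommand{\pc}{\mathbin{/\mkern-6mu/}}
\newcommand{\rd}[1]{\langle #1\rangle}

\title{First-Order Linear Logic and Hypergraph Languages:\\ Simpler Proofs}
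\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pshenitsyn (ICALP 2025) related first-order intuitionistic linear logic ILL1 and its multiplicative fragment MILL1 to hypergraph languages, both through categorial grammars and through language semantics. We give simpler proofs of the main theorems on both sides.
In the first part, we prove that hypergraph ILL1 grammars generate exactly the recursively enumerable hypergraph languages and that hypergraph MILL1 grammars simulate linear-time hypergraph transformation systems. The original argument passes to classical linear logic and analyses focused derivations. Ours evaluates a sequent in one phase model.

In the second part, we prove that the universal-implicative fragment of MILL1 is complete for hypergraph language models. Our canonical model quantifies over all namings of the external nodes, so each of its defining conditions is checked in a few lines.
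\end{abstract}

\section{Introduction}

The Lambek calculus meets formal languages in two ways. It defines them: Lambek categorial grammars capture the context-free languages without the empty word \cite{Pentus93}. It is also interpreted by them, and it is complete for this interpretation \cite{Buszkowski82,Pentus95}. Moot and Piazza \cite{MootP01} embedded the calculus in $\MILL$, the multiplicative fragment of first-order intuitionistic linear logic $\ILL$, using variables to mark positions in a string. Pshenitsyn \cite{Psh25} let variables stand for the nodes of a hypergraph and obtained hypergraph versions of both connections. We give simpler proofs of his three main theorems.
\begin{enumerate}
\item \emph{The languages of hypergraph $\ILL$ grammars are exactly the recursively enumerable ones (Theorem~\ref{thm:ILL}).}
\item \emph{Every linear-time hypergraph transformation system is simulated by a hypergraph $\MILL$ grammar (Theorem~\ref{thm:MILL}).}
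\item \emph{Hypergraph language models are sound for $\MILL$ and complete for its $\{\limpl,\forall\}$-fragment (Theorem~\ref{thm:completeness}).}
\end{enumerate}

The first two theorems rest on an encoding of transformation rules by formulae. The work lies in showing that the encoding is faithful, i.e.\ that a derivable sequent comes from a sequence of transformations. The proof in \cite{Psh25} moves to classical linear logic by Schellinx's conservativity theorem \cite{Schellinx91}, then to Andreoli's focused calculus \cite{Andreoli92}. It then runs a simultaneous induction on two statements, rebuilding hypergraphs from the parts of split contexts. Moot's recent adaptation of the string case to other type-logical grammars \cite{Moot26} also relies on focusing.

In Section~\ref{sec:grammars} we keep the encoding, up to two auxiliary atoms, and replace this analysis by a phase model. Two observations make the model simple. First, the faithfulness proof need not count steps: the time bound serves only to show that the grammar has enough copies of each rule. So one model, in which all rules are true, works for both theorems. Second, an existential quantifier cannot insist on a fresh witness, but a wrong witness makes some node appear twice. If the model accepts all such faulty configurations along with the derivable hypergraphs, then only the fresh witness imposes a constraint.

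Proving faithfulness by phase semantics is Lafont's method \cite{Lafont96}. Fages, Ruet and Soliman \cite{FagesRS01} used phase models in a similar way to prove safety of concurrent programs. The encoding of \cite{Psh25} has predecessors in the work of Kanazawa \cite{Kanazawa99} on strings and of Pshenitsyn \cite{Psh23} on the hypergraph Lambek calculus, and Torrini and Heckel \cite{TorriniH10} already treated nodes as linear resources. Our contribution here is the particular model and its verification.

Section~\ref{sec:semantics} proves the third theorem. Like \cite{Psh25}, we follow Buszkowski \cite{Buszkowski82} in building a model from derivable sequents. The original construction turns sequents into hypergraphs, with two extra sets of variables as parameters, and its verification needs case analyses on renamings and on external and isolated nodes. We go the other way and read sequents off a hypergraph, one for each naming of its external nodes. These case analyses then disappear.

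The appendix covers two points that are not proved in \cite{Psh25}. One is the hypergraph version of a theorem of Uesu, which is quoted there. The other is the extension of the canonical model to formulae outside the fragment.

\section{Preliminaries}

The definitions of hypergraphs, grammars and language models are those of \cite{Psh25}. We use none of the results of that paper.

\subsection{Hypergraphs \& Hypergraph Transformation Systems}

Fix a countably infinite set $\Var$. Its elements serve as variables, as selectors and as names of nodes. Every label $a$ comes with a finite set $\type(a)\subseteq\Var$.

\begin{definition}
A \emph{hypergraph} $H$ has finite sets $V_H$ of nodes and $E_H$ of hyperedges. Each $e\in E_H$ has a label $\lab_H(e)$ and an attachment map $\att_H(e):\type(\lab_H(e))\to V_H$. There is also a map $\ext_H:\type(H)\to V_H$, where $\type(H)\subseteq\Var$ is finite. The nodes in its range are \emph{external} and the others are \emph{internal}. We put $|H|=|V_H|+|E_H|$.
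\end{definition}

We identify isomorphic hypergraphs. When a concrete copy is needed, we take $V_H\subseteq\Var$. The empty hypergraph is $K_0$. The hypergraph $a^\bullet$ has the nodes $\type(a)$ and one hyperedge, labelled $a$; its attachment map and $\ext_{a^\bullet}$ are the identity. The string graph $\SG(w)$ is the directed path spelling $w$, with external endpoints. A \emph{hypergraph language} is a set of hypergraphs of one common type over a finite alphabet.

If $e\in E_K$ and $\type(F)=\type(\lab_K(e))$, then $K[e/F]$ is obtained from $K$ by deleting $e$, adding a disjoint copy of $F$, and fusing $\att_K(e)(\sigma)$ with $\ext_F(\sigma)$ for each $\sigma\in\type(F)$. Its external nodes are given by $\ext_K$.

\begin{definition}
An \emph{ht-rule} $p=(F\to F')$ is a pair of hypergraphs of the same type with injective $\ext_F$ and $\ext_{F'}$. We write $K[e/F]\Rightarrow_p K[e/F']$ whenever $\att_K(e)$ is injective. An \emph{ht-system} $\langle N,T,P,S\rangle$ has finite alphabets $N$ and $T$, a finite set $P$ of ht-rules, and a start hypergraph $S$ with injective $\ext_S$, all over $N\cup T$. It generates the hypergraphs $H$ over $T$ with $S\Rightarrow^*H$. It is \emph{linear-time} if, for some constant $c\in\mathbb N$, each of these $H$ can be derived in at most $c|H|$ steps.
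\end{definition}

\begin{proposition}\label{prop:uesu}
Every recursively enumerable language of hypergraphs of empty type is generated by an ht-system.
\end{proposition}

For graphs this is due to Uesu \cite{Uesu78}. Appendix~\ref{app:uesu} gives a proof for hypergraphs. Only Theorem~\ref{thm:ILL} uses it.

\subsection{First-Order Intuitionistic Linear Logic}

Terms are variables, and formulae are taken up to renaming of bound variables. We write $A[h]$ for the capture-avoiding substitution of $h(x)$ for each free $x$, so $A[h][k]=A[k\circ h]$. Antecedents are multisets. The logic $\MILL$ has the axiom $A\vdash A$ and the following rules, where $z$ is not free in the conclusion:
\begin{gather*}
\frac{\Gamma,A,B\vdash C}{\Gamma,A\otimes B\vdash C}\,{\otimes}L\quad
\frac{\Gamma\vdash A\quad\Delta\vdash B}{\Gamma,\Delta\vdash A\otimes B}\,{\otimes}R\quad
\frac{\Delta\vdash A\quad\Gamma,B\vdash C}{\Gamma,\Delta,A\limpl B\vdash C}\,{\limpl}L\quad
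\frac{\Gamma,A\vdash B}{\Gamma\vdash A\limpl B}\,{\limpl}R\\[1ex]
\frac{\Gamma,A[z/x]\vdash C}{\Gamma,\exists xA\vdash C}\,\exists L\qquad
\frac{\Gamma\vdash A[y/x]}{\Gamma\vdash\exists xA}\,\exists R\qquad
\frac{\Gamma,A[y/x]\vdash C}{\Gamma,\forall xA\vdash C}\,\forall L\qquad
\frac{\Gamma\vdash A[z/x]}{\Gamma\vdash\forall xA}\,\forall R
\end{gather*}
The logic $\ILL$ adds constants, additives, and the exponential $\bang$ with weakening, contraction, dereliction and promotion. A derivation uses only the connectives of its last sequent, so we shall never meet constants or additives. We use the standard facts that derivability is closed under substitution and cut, and hence that ${\otimes}L$ and ${\limpl}R$ are invertible.

We also recall phase semantics \cite{Girard87,KanovichOT06}. Take a commutative monoid with unit $1$ and a closure operator $\Cl$ on its subsets such that
\begin{equation}\label{eq:closure}
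X\cdot\Cl(Y)\subseteq\Cl(X\cdot Y).
\end{equation}
A \emph{phase model} assigns a closed set $u(\alpha)$ to each atomic formula $\alpha$ and continues by
\begin{gather*}
u(A\otimes B)=\Cl(u(A)\cdot u(B)),\qquad
u(A\limpl B)=\{m\mid m\cdot u(A)\subseteq u(B)\},\\
u(\exists xA)=\Cl\Big(\bigcup_y u(A[y/x])\Big),\qquad
u(\forall xA)=\bigcap_y u(A[y/x]),\qquad
u(\bang A)=\Cl(u(A)\cap\{1\}).
\end{gather*}
All these sets are closed; for $\limpl$ this follows from \eqref{eq:closure}. A sequent $A_1,\dots,A_n\vdash B$ is \emph{true} if $u(A_1)\cdots u(A_n)\subseteq u(B)$, the empty product being $\{1\}$.

\begin{lemma}[soundness]\label{lem:sound}
A derivable sequent built with $\otimes,\limpl,\exists,\forall,\bang$ is true in every phase model.
\end{lemma}
\begin{proof}
We show by induction on the derivation that all substitution instances of the sequent are true. As $u(B)$ is closed, \eqref{eq:closure} lets us drop an outer $\Cl$ from any factor $u(A_i)$. After that, the rules for $\otimes$ and $\limpl$ and the rules $\exists R$, $\forall L$ are immediate. So are the four exponential rules, since $u(A)\cap\{1\}$ is either empty or $\{1\}$. For $\exists L$ and $\forall R$, apply the induction hypothesis with the eigenvariable sent to each $y\in\Var$ in turn.
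\end{proof}

\section{Hypergraph First-Order Categorial Grammars}\label{sec:grammars}

\begin{definition}
Let $\mathcal L$ be $\ILL$ or $\MILL$. A \emph{hypergraph $\mathcal L$ grammar} $\langle T,B,X,\triangleright\rangle$ has a finite alphabet $T$, a finite set $X\subseteq\Var$, a formula $B$ with $\FVar(B)\subseteq X$, and finitely many assignments of two kinds: $a\triangleright A$ with $a\in T$ and $\FVar(A)\subseteq\type(a)$, and $\bullet\triangleright A$ with $\FVar(A)\subseteq\{x_\bullet\}$. It generates a hypergraph $H$ if $\type(H)=X$ and one can choose $\lab_H(e)\triangleright A_e$ for each hyperedge $e$ and $\bullet\triangleright A_v$ for each node $v$ so that $\mathcal L$ derives
\[
\{A_e[\att_H(e)]\mid e\in E_H\},\ \{A_v[v/x_\bullet]\mid v\in V_H\}\ \vdash\ B[\ext_H].
\]
\end{definition}

\subsection{Transformation Rules as Formulae}

We regard a label $a$ with $\type(a)=\{\sigma_1,\dots,\sigma_n\}$ as a predicate symbol, and we also write $a$ for the atom $a(\sigma_1,\dots,\sigma_n)$. Fix a new unary predicate $\nu$ and a new nullary predicate $\omega$. The sum of multisets is denoted by $+$.

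\begin{definition}
The \emph{diagram} of $H$ is the multiset
\[
\diag(H)=\{\omega\}+\{\lab_H(e)[\att_H(e)]\mid e\in E_H\}+\{\nu(v)\mid v\in V_H\}.
\]
Put $D(H)=\exists\vec v\,\bigotimes\diag(H)$, where $\vec v$ lists the internal nodes. In a rule $p=(F\to F')$, name the nodes so that $\ext_F=\ext_{F'}$, and let $U$ be the common set of external nodes, listed as $\vec x$. Then $\fm(p)$ is the closed formula $\forall\vec x\,(D(F')\limpl D(F))$.
\end{definition}

The atom $\omega$ only keeps the tensor product nonempty, as $\MILL$ has no unit. A multiset of atoms has a \emph{clash} if it contains some $\nu(x)$ more than once. Note that a multiset of atoms over the above predicates is a diagram if and only if it contains $\omega$ exactly once and, for each of its variables $x$, contains $\nu(x)$ exactly once. A hypergraph of empty type is determined by its diagram.

\begin{lemma}\label{lem:step}
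Let $p=(F\to F')$ and let $G,G'$ have empty type. Then $G\Rightarrow_pG'$ if and only if, for some copies of $G$ and $G'$,
\[
\diag(G)=\Delta+\diag(F)[f],\qquad\diag(G')=\Delta+\diag(F')[f'],
\]
where $f:V_F\to\Var$ and $f':V_{F'}\to\Var$ agree on $U$ and send internal nodes to variables that do not occur in $\Delta$.
\end{lemma}
\begin{proof}
Let $G=K[e/F]$ and $G'=K[e/F']$. By the injectivity assumptions, neither replacement identifies two nodes of $K$, of $F$ or of $F'$. So we can let $\Delta$ record the hyperedges of $K$ other than $e$ and the nodes of $K$ not attached to $e$. Conversely, $f$ and $f'$ are injective because diagrams have no clashes. Take for $K$ the nodes and hyperedges recorded in $\Delta$, the nodes $f(U)$, and a hyperedge $e$ attached by $f\circ\ext_F$.
\end{proof}

\begin{lemma}[main lemma]\label{lem:main}
Let $P$ be a set of ht-rules and let $S,H$ be hypergraphs of empty type.
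\begin{enumerate}
\item If $S\Rightarrow_{p_1}\dots\Rightarrow_{p_n}H$, then $\MILL$ derives $\fm(p_1),\dots,\fm(p_n),\diag(H)\vdash D(S)$.
\item If $\ILL$ derives $\Phi,\diag(H)\vdash D(S)$, where $\Phi$ consists of formulae $\fm(p)$ and $\bang\fm(p)$ with $p\in P$, then $S\Rightarrow^*H$ by rules from $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Since $D(S)$ and all $\fm(p)$ are closed, the choice of a copy of $H$ is irrelevant. The rules ${\otimes}R$ and $\exists R$ give $\diag(F)[f]\vdash D(F)[f]$ for any $F$ and $f$, which settles $n=0$. For the induction step, write $G\Rightarrow_pG'$ as in Lemma~\ref{lem:step} and suppose that $\Phi,\diag(G)\vdash D(S)$ is derivable, with $\Phi$ closed. The images under $f$ of the internal nodes of $F$ can serve as eigenvariables, so ${\otimes}L$ and $\exists L$ give $\Phi,\Delta,D(F)[f]\vdash D(S)$. Combine this with $\diag(F')[f']\vdash D(F')[f']$ by ${\limpl}L$ and apply $\forall L$. The result is $\Phi,\fm(p),\diag(G')\vdash D(S)$.

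\medskip
2. Call a finite multiset of atoms \emph{good} if it has a clash or is the diagram of a hypergraph derivable from $S$. In the monoid of finite multisets of atoms, put
\[
X^\perp=\{\Delta\mid\Delta+M\text{ is good for all }M\in X\},\qquad\Cl(X)=X^{\perp\perp}.
\]
Condition \eqref{eq:closure} holds because $\Delta\in(X+Y)^\perp$ implies $\Delta+X\subseteq Y^\perp=\Cl(Y)^\perp$. Interpret each atom by the closure of the one-element multiset containing it. The clauses for $\otimes$ and $\exists$ give, for any hypergraph $F$ and any map $g$ from its external nodes to $\Var$,
\begin{equation}\label{eq:D}
u(D(F)[g])=\Cl\{\diag(F)[f]\mid f:V_F\to\Var\text{ extends }g\}.
\end{equation}

\emph{Every member of $u(D(S))$ is good.} The multiset $\diag(S)[f]$ is the diagram of a copy of $S$ if $f$ is injective, and it has a clash otherwise. The good multisets form the closed set $\{\emptyset\}^\perp$, so the claim follows from \eqref{eq:D}.

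\emph{For each $p=(F\to F')$ in $P$ we have $\emptyset\in u(\fm(p))$.} We need $u(D(F')[g])\subseteq u(D(F)[g])$ for every $g:U\to\Var$. By \eqref{eq:D}, it is enough to take $\Delta$ such that $\Delta+\diag(F)[f]$ is good for all $f$ extending $g$, to take $f'$ extending $g$, and to show that
\[
M=\Delta+\diag(F')[f']
\]
is good. We may assume that $M$ has no clash. Let $f$ extend $g$ by sending the internal nodes of $F$ to distinct new variables. Then $\Delta+\diag(F)[f]$ has no clash either, so it equals $\diag(G)$ for some $G$ derivable from $S$. Every variable $x$ of $\Delta$ is a node of $G$ and is not new. Hence $\nu(x)\in\Delta$ or $x\in g(U)$. This has two consequences. First, $M$ is the diagram of some $G'$. Second, no such $x$ is the image under $f'$ of an internal node of $F'$, since $\nu(x)$ would then occur twice in $M$. By Lemma~\ref{lem:step}, $G\Rightarrow_pG'$, so $M$ is good.

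It follows that $\emptyset\in u(\bang\fm(p))$ as well. Thus Lemma~\ref{lem:sound}, applied to $\Phi,\diag(H)\vdash D(S)$, gives $\diag(H)\in u(D(S))$. So $\diag(H)$ is good. It has no clash, and therefore $S\Rightarrow^*H$.
\end{proof}

\subsection{Hypergraph ILL1 and MILL1 Grammars}

To allow external nodes, fix $X$ and a new label $\sharp$ of type $X$. For $H$ of type $X$, let $H^\sharp$ be the hypergraph of empty type obtained by adding a $\sharp$-labelled hyperedge with attachment map $\ext_H$ and making all nodes internal. Clearly $H^\sharp$ determines $H$.

\begin{theorem}\label{thm:ILL}
A hypergraph language is generated by a hypergraph $\ILL$ grammar if and only if it is recursively enumerable.
\end{theorem}
\begin{proof}
Derivations can be enumerated, which proves one direction. Let $\Lambda$ be a recursively enumerable language of type $X$ over $T$. By Proposition~\ref{prop:uesu}, $\{H^\sharp\mid H\in\Lambda\}$ is generated by an ht-system, say with rules $p_1,\dots,p_m$ and start hypergraph $S$. Take the grammar with
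\[
a\triangleright a\quad(a\in T),\qquad\bullet\triangleright\nu(x_\bullet),\qquad
B=\bang\fm(p_1)\limpl\dots\limpl\bang\fm(p_m)\limpl\omega\limpl\sharp\limpl D(S),
\]
where $\limpl$ associates to the right. As ${\limpl}R$ is invertible, it generates $H$ of type $X$ exactly when
\[
\bang\fm(p_1),\dots,\bang\fm(p_m),\diag(H^\sharp)\vdash D(S)
\]
is derivable. If it is, then $S\Rightarrow^*H^\sharp$ by Lemma~\ref{lem:main}(2). The converse follows from Lemma~\ref{lem:main}(1) by dereliction, contraction and weakening. So the grammar generates $\Lambda$.
\end{proof}

\begin{theorem}\label{thm:MILL}
The language of any linear-time ht-system is generated by a hypergraph $\MILL$ grammar, which can be constructed from the system and its time constant.
\end{theorem}
\begin{proof}
Let $\langle N,T,P,S\rangle$ have time constant $c$, and let $X=\type(S)$. The rules do not mention $\sharp$, so the derivations $S\Rightarrow^*H$ correspond step by step to the derivations $S^\sharp\Rightarrow^*H^\sharp$. Put $B=\omega\limpl\sharp\limpl D(S^\sharp)$ and, for all $a\in T$, $0\le k\le c$ and $p_1,\dots,p_k\in P$, assign
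\[
a\triangleright a\otimes\fm(p_1)\otimes\dots\otimes\fm(p_k),\qquad
\bullet\triangleright\nu(x_\bullet)\otimes\fm(p_1)\otimes\dots\otimes\fm(p_k).
\]
As ${\otimes}L$ and ${\limpl}R$ are invertible, this grammar generates $H$ of type $X$ exactly when $\Phi,\diag(H^\sharp)\vdash D(S^\sharp)$ is derivable for some multiset $\Phi$ of at most $c|H|$ formulae $\fm(p)$ with $p\in P$. If $S\Rightarrow^*H$, then the time bound and Lemma~\ref{lem:main}(1) supply such a $\Phi$. If there is such a $\Phi$, then $S\Rightarrow^*H$ by Lemma~\ref{lem:main}(2).
\end{proof}

\section{Hypergraph Language Semantics}\label{sec:semantics}

The \emph{parallel composition} $H\pc H'$ has type $\type(H)\cup\type(H')$. It is the disjoint union of $H$ and $H'$ with $\ext_H(x)$ and $\ext_{H'}(x)$ fused for each common selector $x$. Hypergraphs form a commutative monoid under $\pc$, with unit $K_0$. For $g:\Var\to\Var$, the hypergraph $\sub_g(H)$ is obtained by fusing $\ext_H(x)$ with $\ext_H(y)$ whenever $g(x)=g(y)$, and replacing each selector $x\in\type(H)$ by $g(x)$. Both operations act on sets elementwise.

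\begin{definition}\label{def:model}
A \emph{hypergraph language model} consists of an alphabet $T$, possibly infinite, and a map $u$ from $\MILL$ formulae to sets of hypergraphs over $T$ such that
\begin{enumerate}
\item $\sub_g(u(A))\subseteq u(A[g])$ for all $g:\Var\to\Var$;
\item $u(A\otimes B)=u(A)\pc u(B)$;
\item $u(A\limpl B)=\{H\mid H\pc u(A)\subseteq u(B)\}$;
\item $u(\exists xA)=\bigcup_y u(A[y/x])$;
\item $u(\forall xA)=\bigcap_y u(A[y/x])$.
\end{enumerate}
Conditions 2--5 say that $u$ is a phase model with the identity as closure operator, and truth of sequents is defined accordingly.
\end{definition}

\begin{theorem}\label{thm:completeness}
\leavevmode
\begin{enumerate}
\item Every sequent derivable in $\MILL$ is true in all hypergraph language models.
\item Every sequent of the $\{\limpl,\forall\}$-fragment that is true in all such models is derivable.
\end{enumerate}
\end{theorem}

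The first statement is a case of Lemma~\ref{lem:sound}. For the second, let $T$ be the set of formulae of the fragment, with $\type(A)=\FVar(A)$.

Call $h:\Var\to\Var$ \emph{compatible} with $H$ if $\ext_H(x)=\ext_H(y)$ implies $h(x)=h(y)$. Such an $h$ names the external nodes: the name of $\ext_H(x)$ is $h(x)$. We define a multiset of formulae $H\rd h$. Each hyperedge $e$ attached to external nodes only contributes its label, with every free variable $x$ replaced by the name of $\att_H(e)(x)$. The other hyperedges are ignored. Neither $\pc$ nor $\sub_g$ changes whether a node is external, so the definitions give:
\begin{enumerate}
\item[(a)] $h$ is compatible with $H\pc H'$ if and only if it is compatible with both $H$ and $H'$, and then $(H\pc H')\rd h=H\rd h+H'\rd h$;
\item[(b)] if $h$ is compatible with $\sub_g(H)$, then $h\circ g$ is compatible with $H$ and $\sub_g(H)\rd h=H\rd{h\circ g}$;
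\item[(c)] every $h$ is compatible with $A^\bullet$, and $A^\bullet\rd h=\{A[h]\}$.
\end{enumerate}
For $A$ in the fragment, put
\[
u_0(A)=\{H\mid H\rd h\vdash A[h]\text{ is derivable for every $h$ compatible with $H$}\}.
\]
By (c), $A^\bullet\in u_0(A)$.

\begin{lemma}\label{lem:canonical}
On the fragment, $u_0$ satisfies conditions 1, 3 and 5 of Definition~\ref{def:model}.
\end{lemma}
\begin{proof}
Condition 1 follows from (b), since $A[h\circ g]=A[g][h]$.

In condition 3, the inclusion $\subseteq$ follows from (a) and cut. Conversely, suppose that $H\pc A^\bullet\in u_0(B)$. By (a) and (c), $H\rd h,A[h]\vdash B[h]$ is derivable for every $h$ compatible with $H$. Now apply ${\limpl}R$.

In condition 5, the inclusion $\subseteq$ follows by cut with $(\forall xA)[h]\vdash A[y/x][h]$. Conversely, let $H$ lie in every $u_0(A[y/x])$ and let $h$ be compatible with $H$. Choose $y\notin\type(H)\cup\FVar(\forall xA)$, and let $h'$ differ from $h$ only by sending $y$ to a new variable $z$. Then $h'$ is compatible with $H$ and $H\rd{h'}=H\rd h$. So $H\rd h\vdash A[y/x][h']$ is derivable, and $\forall R$ with eigenvariable $z$ gives $H\rd h\vdash(\forall xA)[h]$.
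\end{proof}

Lemma~\ref{lem:canonical} covers the three conditions verified in \cite{Psh25} for the canonical model of that paper. Definition~\ref{def:model} also asks for values on formulae containing $\otimes$ and $\exists$. They are supplied by the next lemma, proved in Appendix~\ref{app:extension}.

\begin{lemma}\label{lem:extension}
The map $u_0$ extends to a hypergraph language model.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:completeness}(2)]
Let $A_1,\dots,A_n\vdash B$ be a sequent of the fragment that is true in this model. Then $H=A_1^\bullet\pc\dots\pc A_n^\bullet$ lies in $u_0(B)$, where $H=K_0$ if $n=0$. By (a) and (c), the identity is compatible with $H$ and $H\rd{\mathrm{id}}=\{A_1,\dots,A_n\}$. Hence the sequent is derivable.
\end{proof}

\begin{remark}
Completeness fails for the whole of $\MILL$, which answers the last question of \cite{Psh25}. Consider the sequent
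\[
\forall x\,(p\otimes q(x))\ \vdash\ p\otimes\forall x\,q(x).
\]
Given $H$ in the value of the antecedent, take $y\notin\type(H)$ and write $H=H_1\pc H_2$ with $H_1\in u(p)$ and $H_2\in u(q(y))$. As $y\notin\type(H_2)$, condition 1 puts $H_2$ in every $u(q(z))$. So the sequent is true in all models. A derivation of it cannot end with ${\otimes}R$, since neither $\vdash p$ nor $\vdash\forall x\,q(x)$ is derivable. It would thus end with $\forall L$, and $p,q(y)\vdash p\otimes\forall x\,q(x)$ would be derivable for some $y$. This requires $q(y)\vdash\forall x\,q(x)$, which is not derivable.
\end{remark}

\section{Conclusion}

Both grammar theorems follow from the soundness of phase semantics and a check of a single transformation step. Completeness follows from a canonical model that reads sequents off hypergraphs. The key lemma of \cite{Psh25} also records how often each rule is used. The theorems do not need this information, and we have not reproved it. We also leave aside the question, raised there, of whether Theorem~\ref{thm:MILL} has a converse.

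\appendix
\section{Proofs}

\subsection{Proof of Proposition~\ref{prop:uesu}}\label{app:uesu}

As suggested in \cite{Psh25}, we generate a string that describes a hypergraph and then decode it. Let $\Lambda$ be a recursively enumerable language of empty type over $T$.

Write $[x_1\dots x_k]$ for a directed path through distinct nodes $x_1,\dots,x_k$ whose edges carry a new label. The node called $c$, the \emph{head}, is marked by a unary hyperedge with another new label. Let $Q$ be the following finite set of rules, in which the external nodes are those named on both sides:
\begin{itemize}
\item \emph{create}: $[x\,c]\to[x\,v\,c]$;
\item \emph{move}: $[x\,v\,c\,y]\to[x\,c\,v\,y]$ and its inverse;
\item \emph{swap}: $[x\,v\,v'\,c]\to[x\,v'\,v\,c]$;
\item \emph{attach}: $[v_1\dots v_k\,c]$ is kept and an $a$-labelled hyperedge on nodes among $v_1,\dots,v_k$ is added, with one rule for each $a\in T$, each $k\le|\type(a)|$ and each attachment map;
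\item \emph{release}: $[x\,v\,c]$ is replaced by $[x\,c]$ and the isolated node $v$;
\item \emph{stop}: $[x\,c\,y]\to K_0$.
\end{itemize}
Start from $G_\varepsilon=[x\,c\,y]$, of empty type. Until \emph{stop} is used, the new edges form one simple path through the only head, so each rule applies in at most one way. After \emph{stop}, no rule applies. Thus a word $w\in Q^*$ yields at most one hypergraph $G_w$, computable from $w$. Every hypergraph of empty type over $T$ arises in this way. Indeed, create its nodes; for each hyperedge, bring its nodes in front of the head by moves and swaps and attach it; then release all these nodes and stop.

The set $W=\{w\mid G_w\text{ is defined and lies in }\Lambda\}$ is recursively enumerable. It is therefore generated by a type-0 grammar \cite{Chomsky59}, say with start symbol $Z$. Use the symbols of that grammar and an end marker $\$$ as further new edge labels. Our ht-system has terminal alphabet $T$. It starts from the disjoint union of $G_\varepsilon$ and a path spelling $Z\$$, with no external nodes. Its rules are:
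\begin{enumerate}
\item $\SG(\alpha z)\to\SG(\beta z)$, for each production $\alpha\to\beta$ and each symbol $z$ of the grammar or $z=\$$;
\item for each $q=(F\to F')$ in $Q$, the rule that replaces $F$ and a disjoint $q$-labelled edge by $F'$ and the target of that edge, the target being external and the source internal;
\item the rule that deletes a $\$$-labelled edge together with its two nodes, both internal.
\end{enumerate}
An internal node of a left-hand side can only match a node with no further hyperedges. So rule 2 consumes only the first letter of the string, and rule 3 applies only when the string is $\$$. By induction, a derivable hypergraph has one of two forms. Either it is the disjoint union of some $G_w$ and a path spelling $\gamma\$$, where the type-0 grammar derives $w\gamma$ from $Z$, or it is $G_w$ with $w\in W$. The first form is not terminal, so only members of $\Lambda$ are generated. Conversely, for $w\in W$ we can produce $w\$$ by rule 1, execute $w$ by rule 2, and finish with rule 3. \qed

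\subsection{Proof of Lemma~\ref{lem:extension}}\label{app:extension}

We replace derivability by a forcing relation in the style of Urquhart \cite{Urquhart72}. Below, $\Gamma$ and $\Delta$ are finite multisets of formulae of the fragment, and $A,B$ are arbitrary $\MILL$ formulae. By induction on the number of connectives and quantifiers, define:
\begin{itemize}
\item for atomic $\alpha$, $\Gamma\Vdash\alpha$ if $\Gamma\vdash\alpha$ is derivable;
\item $\Gamma\Vdash A\otimes B$ if $\Gamma=\Gamma_1+\Gamma_2$ with $\Gamma_1\Vdash A$ and $\Gamma_2\Vdash B$;
\item $\Gamma\Vdash A\limpl B$ if $\Delta\Vdash A[k]$ implies $\Gamma[k]+\Delta\Vdash B[k]$, for all $\Delta$ and all $k:\Var\to\Var$;
\item $\Gamma\Vdash\exists xA$ if $\Gamma\Vdash A[y/x]$ for some $y$, and $\Gamma\Vdash\forall xA$ if this holds for all $y$.
\end{itemize}
The same induction shows that $\Gamma\Vdash A$ implies $\Gamma[k]\Vdash A[k]$. Only the case of $\forall$ needs comment: to get the instance at $y$, take the instance at a new variable $z$ and modify $k$ to send $z$ to $y$. Put
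\[
u(A)=\{H\mid H\rd h\Vdash A[h]\text{ for every $h$ compatible with $H$}\}.
\]
Call $\rho:\Var\to\Var$ \emph{exact} for $H$ if it is surjective and identifies two distinct variables precisely when they are selectors of the same node of $H$. Such a map exists because $\type(H)$ is finite. Every compatible map has the form $k\circ\rho$, and $H\rd{k\circ\rho}=H\rd\rho[k]$. Hence, for exact $\rho$,
\begin{equation}\label{eq:exact}
H\in u(A)\iff H\rd\rho\Vdash A[\rho].
\end{equation}

Condition 1 of Definition~\ref{def:model} follows from (b). Conditions 4 and 5 follow from \eqref{eq:exact}: as $\rho$ is surjective, the instances of $(\exists xA)[\rho]$ and of $(\forall xA)[\rho]$ are exactly the formulae $A[y/x][\rho]$.

In condition 2, the inclusion $\supseteq$ follows from (a). Conversely, let $\rho$ be exact for $H$ and let $H\rd\rho=\Gamma_1+\Gamma_2$ with $\Gamma_1\Vdash A[\rho]$ and $\Gamma_2\Vdash B[\rho]$. Let $H_2$ consist of the external nodes of $H$, with all their selectors, and the hyperedges contributing $\Gamma_2$. Let $H_1$ be $H$ without these hyperedges. Then $H=H_1\pc H_2$, and \eqref{eq:exact} gives $H_1\in u(A)$ and $H_2\in u(B)$.

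In condition 3, the inclusion $\subseteq$ follows from (a). Conversely, let $H\pc u(A)\subseteq u(B)$. If $h$ is compatible with $H$, then so is $k\circ h$. It therefore suffices to show, for compatible $h$, that $\Delta\Vdash A[h]$ implies $H\rd h+\Delta\Vdash B[h]$. Only the values of $h$ on $Y=\type(H)\cup\FVar(A\limpl B)$ matter, so we may assume that $h$ maps $\Var\setminus Y$ bijectively onto $\Var\setminus h(Y)$. Let $H'$ have the node set $V=h(Y)\cup\FVar(\Delta)$ and, for each occurrence of a formula $C$ in $\Delta$, a $C$-labelled hyperedge attached by the identity on $\FVar(C)$. Let $\ext_{H'}$ be the restriction of $h$ to the finite set $h^{-1}(V)$. Then $h$ is exact for $H'$ and $H'\rd h=\Delta$, so $H'\in u(A)$ by \eqref{eq:exact}. Hence $H\pc H'\in u(B)$, and (a) gives $H\rd h+\Delta\Vdash B[h]$.

Thus $u$ is a hypergraph language model. It agrees with $u_0$ on atoms, and both maps satisfy conditions 3 and 5 on the fragment. So they agree on the whole fragment. \qed

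\end{document}
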